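\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Castelnuovo and slope inequalities]{Sharp Castelnuovo and slope inequalities for embedded varieties in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
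Let $H$ be a very ample divisor on a smooth complex projective $n$-fold $X$. We prove that $(K_X+(n+2)H)^n\ge (n+1)!\,p_g(X)$. This follows from a finer inequality, in which equality holds for $n\ge 2$ exactly when $X$ is a hypersurface. Behind it is a sharp Clifford type bound for all nef and big divisors on normal projective varieties.

For families $X\subset \PP^r\times B$ over a curve, in any codimension, we obtain a slope inequality with the optimal constant $(n+1)!$. Thus hypersurfaces and their families have asymptotically the lowest slope among varieties and fibrations with an embedding of small degree relative to the canonical class. The proofs use the Frobenius pull-back of a general projection in characteristic $p>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the first result}

Let $f\colon X\to B$ be a relatively minimal fibration of an $n$-fold over a curve, with general fiber of general type. A basic problem is to bound the slope $K_{X/B}^n/\deg f_*\omega_{X/B}$ from below. For $n=2$ the bound $4-4/g$ is due to Cornalba--Harris \cite{CH} and Xiao \cite{Xiao}. Hu and Zhang \cite{HZ} showed that the generalization conjectured by Barja and Stoppino \cite{BS1} fails for every $n>2$. They also proved that the optimal bound for smooth $3$-folds is $4/3$.

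Their examples are double covers of $\PP^1$-bundles. Fibrations given by equations tend to behave quite differently. For families of hypersurfaces of large degree, the slope is close to $(n+1)!$; see \cite{BS2} for a study of such families. Likewise, $K_X^n/p_g(X)$ is close to $(n+1)!$ for a single hypersurface of large degree. In these cases the hyperplane class is small compared with the canonical class.

\begin{ques}\label{question}
Suppose that $X$ has a projective embedding, of any codimension, whose hyperplane class is small compared with the canonical class. Is the slope then asymptotically at least $(n+1)!$?
\end{ques}

The Castelnuovo bound of Harris \cite{Harris} does not address this question, since it involves the degree and the codimension of $X$ and not $K_X^n$. We answer it affirmatively by proving exact inequalities.

For $1\le j\le m$, let $e_{m,j}$ be the Eulerian number that counts the permutations of $m$ letters with $j-1$ descents. Thus $\sum_j e_{m,j}=m!$.

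\begin{theorem}\label{main1}
Let $X$ be a smooth projective variety of dimension $n$, and let $H$ be a very ample divisor on $X$. Then
\begin{equation}\label{eq:main1}
\bigl(K_X+(n+2)H\bigr)^n\ \ge\ \sum_{j=1}^{n+1}e_{n+1,j}\,h^0(X,K_X+jH).
\end{equation}
In particular, $(K_X+(n+2)H)^n\ge (n+1)!\,p_g(X)$. If $n\ge2$, equality holds in \eqref{eq:main1} if and only if $X$ is a hypersurface in $\PP^{n+1}$ with hyperplane class $H$.
\end{theorem}

For $n\le 3$, inequality \eqref{eq:main1} can be read off from the classical formula for the pinch locus of a general projection. In general it is not a formal consequence of the positivity of the normal bundle; see Remark \ref{schur}.

\subsection{A Clifford type inequality}

Inequality \eqref{eq:main1} is the case $L=K_X+(n+2)H$ of the next theorem, in which no vanishing of higher cohomology is available.

\begin{theorem}\label{main2}
Let $X$ be a normal projective variety of dimension $n$, let $H$ be very ample, and let $L$ be a nef and big $\QQ$-Cartier Weil divisor on $X$. Then
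\begin{equation}\label{eq:main2}
\sum_{j=1}^{n+1}e_{n+1,j}\,h^0(X,L-jH)\ \le\ \frac{(L^n)^2}{(K_X+(n+2)H)\cdot L^{n-1}} .
\end{equation}
Equality holds if $X$ is a hypersurface of degree $d$ and $L=tH$ with $1\le t\le d$.
\end{theorem}

For example, on a smooth curve of genus $g$ and degree $d$ in any projective space, every effective divisor $D$ satisfies
$$
h^0(D)\le \frac{(\deg D+2d)^2}{4g-4+6d}.
$$
When $d$ is small compared with $\deg D$ and $g$, this is about $(\deg D)^2/4g$. That is the leading term of Max Noether's bound for smooth plane curves \cite{Hartshorne}, whereas Clifford's theorem gives only about $\frac12\deg D$.

\subsection{Slope inequality for fibered varieties over curves}

\begin{theorem}\label{main3}
Let $B$ be a smooth curve, and let $X\subset\PP^r\times B$ be a variety of dimension $n\ge2$ with canonical singularities. Suppose that the projection $f\colon X\to B$ is a fibration and that $K_{X/B}$ is nef. Let $H$ be the pull-back of the hyperplane class of $\PP^r$. Then
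\begin{equation}\label{eq:main3}
\begin{split}
\bigl(K_{X/B}+(n+1)H\bigr)^n&\ \ge\ (n+1)\sum_{j=1}^{n}e_{n,j}\deg f_*\omega_{X/B}(jH)\\
&\ \ge\ (n+1)!\,\deg f_*\omega_{X/B}.
\end{split}
\end{equation}
\end{theorem}

The first inequality is an equality for the families of hypersurfaces in \S\ref{ex:family}. In contrast with the method of \cite{CH}, no stability of the fibers is assumed.

\subsection{An application to geography}

The following corollary answers Question \ref{question}.

\begin{coro}\label{geography}
\begin{enumerate}
\item Let $X$ be a minimal $n$-fold of general type, let $H$ be very ample, and put $\varepsilon=(H\cdot K_X^{n-1})/K_X^n$. Then
$$K_X^n\ \ge\ \frac{(n+1)!}{(1+(n+2)\varepsilon)^n}\,p_g(X).$$
\item In Theorem \ref{main3}, suppose that $K_{X/B}^n>0$, and put $\varepsilon=(H\cdot K_{X/B}^{n-1})/K_{X/B}^n$. Then
$$K_{X/B}^n\ \ge\ \frac{(n+1)!}{(1+(n+1)\varepsilon)^n}\,\deg f_*\omega_{X/B}.$$
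\end{enumerate}
In both statements the constant $(n+1)!$ is optimal for every $n$.
\end{coro}

For fibered $3$-folds the bound in (2) tends to $24$ as $\varepsilon\to0$. For comparison, the unconditional bound of \cite{HZ} tends to $4$ as the volume of the fiber grows. Under assumptions on the canonical map and the pencils of the fiber, Barja \cite{Barja} obtains a bound tending to $9$.

\subsection{Proof of the sharp bounds: a characteristic $p>0$ method}

As in \cite{HZ}, we reduce modulo $p$ and pull back by Frobenius to remove error terms. There the Frobenius morphism of the base curve is used. Here we use the Frobenius morphism of the ambient space.

\subsubsection{Outline}
Project $X$ onto a hypersurface $Z$ in $Y=\PP^{n+1}$ or $Y=\PP^n\times B$, and put $A=K_X-K_Y|_X$. The Frobenius pull-back of $\CO_X(L)$, regarded as a sheaf on $Y$, lives on the thickening $pZ$. It has a filtration with $p$ graded pieces of rank one. If $Z$ is smooth, the $i$-th piece is $pL-iA$.

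In general the singularities of $Z$ contribute correction divisors that we cannot compute. We show that they are superadditive in $i$, and we bound the last one by means of the Cartier operator. A vector field on $Y$ shows that the degrees of the pieces decrease. These three facts imply that the degrees are majorized by those of $pL-iA$. So the smooth hypersurface is the worst case, and the extra factor $n+1$ comes from $\int_0^1(1-u)^n\,du$.

The superadditivity is analogous to the inequalities $a_{i+j}\le a_i+a_j$ for the scrollar invariants of primitive covers of $\PP^1$; see \cite{LV}. The computation with the Cartier operator is of the kind used in Fedder's criterion \cite{Fedder}.

\subsubsection{What is not proved}
The same constant $(n+1)!$ is expected in the Severi inequality for varieties with birational Albanese map. Barja, Pardini and Stoppino \cite{BPS} proved that inequality with the constant $\frac52 n!$, and Du and Ling \cite{DL} recently obtained the sharp constant for surfaces. We do not settle that problem. Our projection has to be finite, and \S\ref{ex:fail} shows that Theorem \ref{main2} fails once divisors may be contracted. Nor do we determine the lowest slope of arbitrary fibered $n$-folds, which is asked for in \cite{HZ}.

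\subsection*{Notation and conventions}
Varieties are projective and, unless stated otherwise, defined over $\mathbb C$. In characteristic $p$ the ground field is algebraically closed, and $F$ denotes the absolute Frobenius morphism. A fibration is a surjective morphism with connected fibers. A minimal variety has terminal singularities and nef canonical divisor. We write $t_+=\max\{t,0\}$.

We use three classical properties of Eulerian numbers. The first two are
\begin{equation}\label{euler}
e_{m,j}=e_{m,m+1-j},\qquad \sum_{j=1}^m e_{m,j}\binom{t+j-1}{m}=t^m .
\end{equation}
The third is that $e_{m,j}/m!$ is the volume of $\{x\in[0,1]^m: j-1<\sum x_i\le j\}$.

We also use the Khovanskii--Teissier inequality \cite[\S1.6]{Laz} for nef $\QQ$-divisors:
\begin{equation}\label{KT}
(D^n)(P^n)^{n-1}\le (D\cdot P^{n-1})^n .
\end{equation}

\section{Examples with the sharp bounds}

\subsection{Hypersurfaces}\label{ex:hyp}
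Let $X\subset\PP^{n+1}$ be a normal hypersurface of degree $d$, and let $L=tH$ with $1\le t\le d$. For $1\le j\le n+1$ we have $h^0(L-jH)=\binom{t-j+n+1}{n+1}$. By \eqref{euler}, the left side of \eqref{eq:main2} is $t^{n+1}$. Since $K_X+(n+2)H\sim dH$, the right side is also $t^{n+1}$. The case $t=d$ gives equality in \eqref{eq:main1}.

If $X$ is smooth and $d\to\infty$, then
$$
\varepsilon=\frac1{d-n-2}\to0,\qquad \frac{K_X^n}{p_g(X)}=\frac{d(d-n-2)^n}{\binom{d-1}{n+1}}\to(n+1)!.
$$

\subsection{Families of hypersurfaces}\label{ex:family}
Let $M$ be a very ample divisor of degree $m$ on $B$. Let $X\subset\PP^n\times B$ be a smooth member of $|dH+M|$ with $d>n+1$. Then $K_{X/B}\sim(d-n-1)H+f^*M$. For $0\le j\le n$, the sheaf $f_*\omega_{X/B}(jH)$ is a sum of $\binom{d+j-1}{n}$ copies of $\CO_B(M)$.

By \eqref{euler}, the first two terms of \eqref{eq:main3} both equal $(n+1)d^nm$. As $d\to\infty$, we have $\varepsilon\le 1/(d-n-1)\to0$ and
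$$
\frac{K_{X/B}^n}{\deg f_*\omega_{X/B}}=\frac{(n+1)(d-1)(d-n-1)^{n-1}}{\binom{d-1}{n}}\to(n+1)!.
$$

\subsection{Further remark}\label{ex:fail}
In Theorem \ref{main2} it is not enough that $|H|$ be base point free and birational. Let $X$ be the blow-up of $\PP^2$ at three collinear points, let $H$ be the pull-back of a line, and let $L=-K_X$. Then $L$ is nef and $L^2=(K_X+4H)\cdot L=6$. The right side of \eqref{eq:main2} is $6$, while the left side is $3+4\cdot1+0=7$.

\section{Set up and two lemmas}

\subsection{Setting}\label{setting}
Let $X$ be a normal $n$-fold and $Y$ a smooth $(n+1)$-fold. Let $\pi\colon X\to Y$ be a finite morphism that is birational onto its image $Z$. We assume that $Y$ carries a global vector field $\partial$ that is not tangent to $Z$. We put
$$A=K_X-\pi^*K_Y .$$

By duality for finite morphisms, $\pi_*\omega_X\subset\omega_Z=\omega_Y(Z)|_Z$ as sheaves of rational $n$-forms. Hence a local generator of $\omega_Z$, regarded as a form on $X$, has divisor $-\Gamma$ for an effective Weil divisor $\Gamma$, the conductor. Thus
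\begin{equation}\label{conductor}
A\sim\pi^*Z-\Gamma .
\end{equation}

For a Weil divisor $L$ and a nef and big $\QQ$-Cartier $\QQ$-divisor $P$ on $X$, define
$$
I(L,P)=\frac1{(P^n)^{n-1}}\int_0^1\bigl((L-uA)\cdot P^{n-1}\bigr)_+^{\,n}\,du .
$$
This is continuous in $P$ and is unchanged when $P$ is rescaled.

\subsection{Two lemmas}
The first lemma is the rank one case of the Le Potier--Simpson estimate (compare \cite{Langer}). We include the proof because we need the bound to be independent of the characteristic.

\begin{lemma}\label{h0}
Let $X$ be a normal $n$-fold in any characteristic, $P$ a very ample divisor and $D$ a Weil divisor. Put $\mu=(D\cdot P^{n-1})/P^n$. Then
$$n!\,h^0(X,D)\le P^n\,(\mu_++n)^n .$$
\end{lemma}

\begin{proof}
If $\mu<0$, then $h^0(X,D)=0$. For $\mu\ge0$ we prove the stronger bound $h^0(X,D)\le P^n\binom{\mu+n}{n}$ by induction on $n$. For $n=1$ it follows from $h^0(D)\le\deg D+1$.

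Let $n\ge2$. A general $X'\in|P|$ is irreducible and normal by the theorems of Bertini and Seidenberg. The smooth locus of $X'$ lies in that of $X$, so the Weil divisor $D|_{X'}$ is defined. Filtering sections by their order of vanishing along $X'$, we get
\begin{align*}
h^0(X,D)&\le\sum_{j=0}^{\lfloor\mu\rfloor}h^0\bigl(X',(D-jP)|_{X'}\bigr)\\
&\le P^n\sum_{j=0}^{\lfloor\mu\rfloor}\binom{\mu-j+n-1}{n-1}\le P^n\binom{\mu+n}{n}.\qedhere
\end{align*}
\end{proof}

The second lemma is the classical majorization inequality. It applies to finite sequences, regarded as step functions.

\begin{lemma}\label{major}
Let $x,y$ be bounded measurable functions on $[0,T]$. Suppose that $x$ is nonincreasing and that $\int_0^sx\le\int_0^sy$ for all $s$. Then $\int_0^T\varphi(x)\le\int_0^T\varphi(y)$ for every convex nondecreasing function $\varphi$.

If moreover $\varphi(t)=t_+^n$ with $n\ge2$, and $y>0$ almost everywhere, then equality forces $x=y$ almost everywhere.
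\end{lemma}

\begin{proof}
Let $\varphi'$ be the right derivative. Then $\varphi(y)-\varphi(x)\ge\varphi'(x)(y-x)$. Under the additional assumptions, this is strict wherever $x\ne y$ and $y>0$. The function $\varphi'(x(u))$ is nonnegative and nonincreasing, so it is a superposition of indicator functions of initial intervals. Hence $\int\varphi'(x)(y-x)\ge0$.
\end{proof}

\subsection{Integral model}\label{model}
The data of \S\ref{setting}, together with finitely many divisors, points and morphisms, can be spread out over a finitely generated subring of $\mathbb C$. After inverting one element of that ring, the geometric fibers over closed points have the following properties.
\begin{itemize}
\item[(i)] They satisfy the assumptions of \S\ref{setting}, and the chosen very ample divisors remain very ample.
\item[(ii)] The chosen divisorial sheaves, including $\omega_X$, restrict to the corresponding divisorial sheaves. Intersection numbers are preserved.
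\item[(iii)] The dimensions of the spaces of sections of these sheaves are preserved. So are the ranks and degrees of their direct images on a chosen base curve.
\end{itemize}
Fibers of arbitrarily large characteristic occur. We fix a sequence of them with $p\to\infty$ and keep the same letters for the reduced objects. All limits in $p$ refer to this sequence.

\section{Positive characteristic results}

In this section the data of \S\ref{setting} are defined in characteristic $p>0$. Let $L$ be a Weil divisor on $X$, and put
$$\CG=F^*\pi_*\CO_X(L).$$

\begin{prop}\label{key}
There are a filtration $\CG=\CG^0\supset\CG^1\supset\dots\supset\CG^p=0$ and effective Weil divisors $C_0,\dots,C_{p-1}$ on $X$ with the following properties, where $E_i=i\,\pi^*Z-C_i$.
\begin{enumerate}
\item $\CG^i/\CG^{i+1}$ embeds in $\pi_*\CO_X(pL-E_i)$.
\item $C_0=0$, and $C_i+C_j\le C_{i+j}$ whenever $i+j\le p-1$.
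\item $C_{p-1}\le p\,\Gamma$.
\item For $i\ge1$, the divisor $E_i-E_{i-1}$ is linearly equivalent to an effective divisor.
\end{enumerate}
\end{prop}

\subsection{The filtration}\label{filtration}
Let $\eta$ be the generic point of $Z$, let $h$ be a local equation of $Z$, and put $\Lambda=\CO_{Y,\eta}/(h^p)$. The residue field of $\Lambda$ is the function field $k(X)$.

For $x\in k(X)$, the $p$-th power of a lift of $x$ is a well-defined element $x^{[p]}\in\Lambda$. Since $Y$ is smooth, $F$ is flat, and $F^*k(X)=\Lambda$. Therefore $\CG$ is the subsheaf of the constant sheaf $\Lambda$ on $Z$ generated over $\CO_Y$ by the elements $x^{[p]}$ with $x\in\pi_*\CO_X(L)$. We define
$$\CG^i=\CG\cap h^i\Lambda .$$
An element $gh^i\in h^i\Lambda$, with $i<p$, has a \emph{leading coefficient}, namely the class of $g$ in $k(X)$.

Let $D$ be a prime divisor on $X$ with valuation $v$. Since $\pi$ is finite, the generic point $\xi$ of $\pi(D)$ has codimension one in $Z$. Put $R=\CO_{Y,\xi}$ and $S=(\pi_*\CO_X)_\xi$, and choose $h\in R$. The ring $S$ is a semilocal principal ideal domain.

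Let $Q\subset\Lambda$ be the $R$-module generated by the $s^{[p]}$ with $s\in S$. It is a subring of $\Lambda$ and is finite over $R$. Let $\fb_i\subset k(X)$ be the set of leading coefficients of the elements of $Q\cap h^i\Lambda$. This is a finite $R$-module containing $1$. We define the coefficient of $D$ in $C_i$ to be
$$c_i=-\min\{v(g):g\in\fb_i\}\ \ge0 .$$
If $Z$ is smooth at $\xi$, then $Q=R/(h^p)$ and $c_i=0$. So $C_i$ is a divisor.

\begin{proof}[Proof of (1) and (2)]
The $S$-module $(\pi_*\CO_X(L))_\xi$ has a generator $x$. Then $\CG_\xi=Q\,x^{[p]}$, and $x^{[p]}$ is a unit of $\Lambda$ with residue $x^p$. So the leading coefficients of $\CG^i_\xi$ form the module $x^p\fb_i$. Their poles along $D$ have order at most $p\operatorname{mult}_DL+c_i$. Since $h^i$ generates $\CO_Y(-iZ)$, this proves (1).

We have $\fb_0\subset S$. Since $Q$ is a ring, we also have $\fb_i\fb_j\subset\fb_{i+j}$. This proves (2).
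\end{proof}

\subsection{The last graded piece}
We use the trace map $\Tr\colon F_*\omega\to\omega$ of a smooth variety \cite[\S1.3]{BK}. It extends to rational top forms and satisfies $\Tr(a^p\theta)=a\Tr(\theta)$. In local coordinates it is given by
\begin{equation}\label{trace}
\Tr\Bigl(\prod y_j^{a_j}\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_m}{y_m}\Bigr)=\prod y_j^{a_j/p}\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_m}{y_m},
\end{equation}
where the right side is $0$ unless $p$ divides every $a_j$. Applying \eqref{trace} at a general point of $Z$ shows that $\Res\circ\Tr_Y=\Tr_X\circ\Res$ on forms with at most a simple pole along $Z$.

\begin{proof}[Proof of (3)]
Let $\Omega$ generate $\omega_{Y,\xi}$, and put $\sigma=\Res(\Omega/h)$. Then $\sigma$ generates $\omega_{Z,\xi}$ and has a pole of order $\gamma=\operatorname{mult}_D\Gamma$ along $D$. Define an additive map $\Phi$ from $\Lambda$ to the rational $n$-forms on $X$ by
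$$
\Phi(a)=\Res\Tr_Y\Bigl(\frac{a\Omega}{h^p}\Bigr)=\Res\frac{\Tr_Y(a\Omega)}{h}.
$$
This is well defined modulo $h^p$. It satisfies $\Phi(R)\subset R\sigma$ and $\Phi(x^{[p]}a)=x\Phi(a)$. Hence $\Phi(Q)\subset S\sigma$.

On the other hand, $\Phi(gh^{p-1})=\Tr_X(g\sigma)$. Let $0\ne g\in\fb_{p-1}$. Since $\fb_{p-1}$ is an $R$-module and $(\pi_*\omega_X)_\xi\subset R\sigma$, we obtain
$$\Tr_X\bigl(g\,(\pi_*\omega_X)_\xi\bigr)\subset S\sigma .$$
Now localize at $D$, using $p$-th powers as denominators. We find that every form in $\Tr_X(g\,\omega_{X,D})$ has order at least $-\gamma$ along $D$.

Put $m=\lfloor v(g)/p\rfloor$. Take coordinates $y_1,\dots,y_n$ at a general point of $D$, with $D=\{y_1=0\}$. The form
$$y_1^{pm}(y_1\cdots y_n)^{p-1}dy_1\wedge\dots\wedge dy_n$$
lies in $g\,\omega_{X,D}$, and by \eqref{trace} its trace has order $m$. Thus $m\ge-\gamma$, which gives $v(g)\ge-p\gamma$.
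\end{proof}

\subsection{Monotonicity}

\begin{proof}[Proof of (4)]
The local functions $\partial h$ define a global section of $\CO_Y(Z)|_Z$. It is nonzero because $\partial$ is not tangent to $Z$. Let $T\sim\pi^*Z$ be its divisor on $X$.

The derivation $\partial$ acts on $\Lambda$, preserves $R$ and kills every $s^{[p]}$. So it preserves $Q$. For $1\le i\le p-1$ we have
$$\partial(gh^i)\equiv i\,g\,(\partial h)\,h^{i-1}\pmod{h^i},$$
and $i$ is invertible. Hence $(\partial h)\fb_i\subset\fb_{i-1}$, so $C_i-C_{i-1}\le T$. Therefore $E_i-E_{i-1}\sim T-(C_i-C_{i-1})\ge0$.
\end{proof}

The next corollary says that, on average over every initial segment, $C_i$ is at most about $i\Gamma$.

\begin{coro}\label{partial}
For $0\le s\le p-1$ we have
$$\sum_{i=0}^sC_i\ \le\ \frac{p}{p-1}\sum_{i=0}^s i\,\Gamma .$$
\end{coro}

\begin{proof}
Fix $D$ as above and put $N_s=c_0+\dots+c_s$. Summing $c_i+c_{s-i}\le c_s$ over $i$ gives $2N_s\le(s+1)c_s$. Hence
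$$N_{s-1}=N_s-c_s\le\frac{s-1}{s+1}N_s,$$
so $N_s/(s(s+1))$ is nondecreasing for $s\ge1$. It follows that
\[
\frac{N_s}{s(s+1)}\le\frac{N_{p-1}}{p(p-1)}\le\frac{c_{p-1}}{2(p-1)}\le\frac{p\gamma}{2(p-1)}.\qedhere
\]
\end{proof}

\section{Proof of the Clifford type inequality}

\subsection{Key estimate}
We return to the setting of \S\ref{setting} over $\mathbb C$, and reduce as in \S\ref{model}.

\begin{prop}\label{upper}
Let $L$ be a Weil divisor and $P$ an ample $\QQ$-divisor on $X$. Then
$$\limsup_{p\to\infty}\frac{n!\,h^0\bigl(Y,F^*\pi_*\CO_X(L)\bigr)}{p^{n+1}}\ \le\ I(L,P).$$
\end{prop}

\begin{proof}
We may assume that $P$ is very ample. For $0\le i\le p-1$, put
$$
\mu_i=\frac{(pL-E_i)\cdot P^{n-1}}{P^n},\qquad
\nu_i=\frac{\bigl(pL-iA+\frac{i}{p-1}\Gamma\bigr)\cdot P^{n-1}}{P^n}.
$$
The sequence $\mu_i$ is nonincreasing by Proposition \ref{key}(4). By \eqref{conductor},
\begin{equation}\label{piece}
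pL-E_i\sim pL-iA+(C_i-i\Gamma).
\end{equation}
So Corollary \ref{partial} gives $\sum_{i\le s}\mu_i\le\sum_{i\le s}\nu_i$ for every $s$. By Proposition \ref{key}(1), Lemma \ref{h0} and Lemma \ref{major},
$$
n!\,h^0(Y,\CG)\le P^n\sum_{i=0}^{p-1}\bigl((\mu_i)_++n\bigr)^n\le P^n\sum_{i=0}^{p-1}\bigl((\nu_i)_++n\bigr)^n .
$$
The term $\frac{i}{p-1}\Gamma\cdot P^{n-1}$ is bounded independently of $i$ and $p$. After division by $p^{n+1}$, the right side is therefore a Riemann sum for $I(L,P)$, up to an error $O(1/p)$.
\end{proof}

For the lower bound we use the splitting
\begin{equation}\label{split}
F_*\CO_{\PP^m}=\bigoplus_{j=0}^m\CO(-j)^{\oplus b_j}.
\end{equation}
It is obtained by sorting monomials by their exponents modulo $p$. Thus $b_j$ is the number of $a\in\{0,\dots,p-1\}^{m+1}$ with $\sum a_i=jp$. Forgetting the last entry identifies these with the $a\in\{0,\dots,p-1\}^m$ such that $(j-1)p<\sum a_i\le jp$. Hence
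\begin{equation}\label{limit}
\lim_{p\to\infty}\frac{b_j}{p^m}=\frac{e_{m,j}}{m!}\qquad(1\le j\le m).
\end{equation}

\subsection{Proof of Theorem \ref{main2}}\label{proof2}
Embed $X$ by $|H|$, and let $\pi\colon X\to Y=\PP^{n+1}$ be a general projection. If $h^0(H)=n+1$, take a linear embedding instead. Then $\pi$ is finite and birational onto its image. Since $T_Y$ is globally generated, we are in the setting of \S\ref{setting}, with $A=K_X+(n+2)H$.

By the projection formula, $h^0(\CG)=h^0(\pi_*\CO_X(L)\otimes F_*\CO_Y)$. So \eqref{split} and \eqref{limit} give
\begin{equation}\label{lower}
\lim_{p\to\infty}\frac{n!\,h^0(Y,\CG)}{p^{n+1}}=\frac1{n+1}\sum_{j=1}^{n+1}e_{n+1,j}\,h^0(X,L-jH).
\end{equation}
By Proposition \ref{upper}, the right side is at most $I(L,P)$ for every ample $\QQ$-divisor $P$. By continuity it is at most $I(L,L)$.

Put $\kappa=(A\cdot L^{n-1})/L^n$. The class $K_X+(n+1)H$ is effective, being that of the ramification divisor of a finite projection to $\PP^n$. So $\kappa>0$, and
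$$
I(L,L)=L^n\int_0^1(1-\kappa u)_+^n\,du\le\frac{L^n}{(n+1)\kappa}.
$$
This proves \eqref{eq:main2}. The assertion on equality was checked in \S\ref{ex:hyp}. \qed

\subsection{Proof of inequality \eqref{eq:main1}}
Let $X$ be smooth. By Kodaira vanishing and Castelnuovo--Mumford regularity, $K_X+(n+1)H$ is base point free. Hence $A$ is very ample. Take $L=A$ in \eqref{eq:main2} and use the symmetry in \eqref{euler}. This gives \eqref{eq:main1}. The bound on $p_g(X)$ follows because $h^0(K_X+jH)\ge p_g(X)$. \qed

\begin{remark}\label{schur}
Let $y_i$ be the formal Chern roots of the virtual normal bundle $N=\pi^*T_Y-T_X$. By Kodaira vanishing and Riemann--Roch, the difference of the two sides of \eqref{eq:main1} is
$$
\int_X\Bigl(c_1(N)^n-(n+1)!\prod_i\frac{e^{y_i}-1}{y_i}\Bigr).
$$
For $n=1,2,3$ this equals $0$, $\frac12c_2(N)$ and $c_1(N)c_2(N)$ respectively, and $c_2(N)$ is the class of the pinch locus of $\pi$.

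For even $n$, the coefficient of $c_n$ in the Schur expansion of the integrand is $1-(n+1)B_n$, where $B_n$ is the Bernoulli number. It is negative for $n=14$. So the polynomial is not numerically nonnegative on nef bundles in general, by the theorem of Fulton and Lazarsfeld \cite[\S8.3]{Laz}.
\end{remark}

\section{The equality case}

In view of \S\ref{ex:hyp}, the following proposition completes the proof of Theorem \ref{main1}.

\begin{prop}\label{strict}
Let $X$ be smooth of dimension $n\ge2$, and let $H$ be very ample with $h^0(X,H)\ge n+3$. Then \eqref{eq:main1} is strict.
\end{prop}

We keep the notation of \S\ref{proof2}, with $L=A$.

\subsection{A pinch point}
A smooth hypersurface has $h^0(H)\le n+2$, so $\pi$ is not an embedding. By Fulton and Hansen \cite{FH}, a finite unramified morphism from a projective $n$-fold to $\PP^m$ with $m<2n$ is an embedding. Hence $\pi$ is ramified.

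By Mather's theorem on generic projections \cite{Mather}, a general ramification point $o\in X$ is a pinch point. This means that $\pi^{-1}(\pi(o))=\{o\}$, and that there are local parameters $s,t,z$ at $o$, with $z=(z_3,\dots,z_n)$, in which
$$\pi=(s,z,w,y),\qquad w\equiv t^2,\quad y\equiv st\pmod{\fm_o^3}.$$
We may assume that this remains true after reduction modulo $p\ge5$.

We can make these congruences into equalities in formal coordinates. By the preparation theorem, $1$ and $t$ form a basis of $\widehat\CO_{X,o}$ over $k[[s,z,w]]$. Write $t^2=\alpha t+\beta$ in this basis. Then $\alpha\in\fm_o^2$ and $\beta\equiv w\pmod{\fm_o^3}$. Replacing $t$ by $t-\alpha/2$ and $w$ by $\beta+\alpha^2/4$, we get $w=t^2$. Next write $y=y_0+y_1t$ in the new basis, so that $y_1\equiv s\pmod{\fm_o^2}$. Replacing $s$ by $y_1$ and $y$ by $y-y_0$, we obtain
$$w=t^2,\qquad y=st,\qquad h=y^2-s^2w .$$

Near $o$ the conductor is the reduced divisor $\{s=0\}$. Let $D$ be the component of $\Gamma$ through $o$, and let $c_i$ be its coefficient in $C_i$.

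\begin{lemma}\label{pinch}
Let $i\le p/4$. Then every section of $\CG^i/\CG^{i+1}$, regarded as a section of $\CO_X(pA-E_i)$, vanishes to order at least $c_i$ at $o$.
\end{lemma}

\begin{proof}
Put $\widehat R=k[[s,z,w,y]]$ and trivialize $A$ at $o$. The $\widehat R$-module $\widehat\CO_{X,o}$ is generated by $1$ and $t=y/s$. So a local section of $\CG^i$ has the form $r_0+r_1y^p/s^p$, where $r_0,r_1\in\widehat R$ and
$$s^pr_0+r_1y^p\in h^i\widehat R .$$

Give $y$ degree $1$, give $w$ degree $2$, and give $s$ and $z$ degree $0$. Then $h$ is homogeneous of degree $2$. Let $r'$ be the part of $r_0$ of degree less than $p$. Since $r_1y^p$ has no terms of degree less than $p$, we see that $h^i$ divides $s^pr'$, and hence $r'$. It follows that
$$s^p(r_0-r')+r_1y^p=h^ir'',$$
where all terms of $r''$ have degree at least $p-2i$. The restriction of $r''$ to $X$ is therefore divisible by $t^{p-2i}$.

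The leading coefficient of our section is $g=g_0+s^{-p}r''|_X$, with $g_0$ regular. The corresponding local section of $\CO_X(pA-E_i)$ is represented by $s^{c_i}g$, which is regular. Thus $s^{c_i}g\in(s^{c_i},t^{p-2i})$.

Finally, $3i\le p-1$, so Proposition \ref{key} gives $3c_i\le c_{p-1}\le p$. Hence $c_i\le p-2i$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{strict}}
Put $a=A^n$, and let $\rho\colon\widetilde X\to X$ be the blow-up of $o$, with exceptional divisor $E$. For $\delta>0$, the class $P=\rho^*A-\delta E$ satisfies
$$P^n=a-\delta^n,\qquad E\cdot P^{n-1}=\delta^{n-1},\qquad \rho^*M\cdot P^{n-1}=M\cdot A^{n-1}$$
for every divisor $M$ on $X$.

Let $m(u)=u$ for $u\le1/4$ and $m(u)=0$ otherwise, and put
$$J(\delta)=(a-\delta^n)^{1-n}\int_0^1\bigl((1-u)a-\delta^{n-1}m(u)\bigr)_+^n\,du .$$
Then $J(\delta)=\frac a{n+1}-C\delta^{n-1}+O(\delta^n)$ with $C>0$. Fix a small rational $\delta$ such that $P$ is ample and $J(\delta)<a/(n+1)$. Include $\widetilde X$ and a very ample multiple of $P$ in the integral model.

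Suppose that equality holds in \eqref{eq:main1}. By \eqref{lower},
\begin{equation}\label{assume}
\lim_{p\to\infty}\frac{n!\,h^0(Y,\CG)}{p^{n+1}}=\frac a{n+1}.
\end{equation}

We first determine the limit of the divisors $C_i$. On $[0,1)$, the functions
$$u\mapsto\frac{(pA-E_{\lfloor up\rfloor})\cdot A^{n-1}}p\qquad\text{and}\qquad u\mapsto\frac{c_{\lfloor up\rfloor}}p$$
are monotone and uniformly bounded, by Proposition \ref{key}. After passing to a subsequence, they converge pointwise to functions $x(u)$ and $c(u)$, with $x$ nonincreasing.

Apply Corollary \ref{partial} to each component of $\Gamma$, and use \eqref{piece} and $D\cdot A^{n-1}\ge1$. For all $\tau\in[0,1]$ this gives
\begin{equation}\label{sandwich}
\int_0^\tau\bigl(x(u)-(1-u)a\bigr)\,du\ \le\ \int_0^\tau\bigl(c(u)-u\bigr)\,du\ \le\ 0 .
\end{equation}
On the other hand, \eqref{assume} and Lemma \ref{h0} with the polarization $A$ give
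$$\int_0^1x(u)_+^n\,du\ \ge\ \frac{a^n}{n+1}=\int_0^1\bigl((1-u)a\bigr)^n\,du .$$
By Lemma \ref{major}, $x(u)=(1-u)a$ almost everywhere. Then \eqref{sandwich} forces $c(u)=u$ almost everywhere.

Now we count sections again, this time on $\widetilde X$. Put $m_i=c_i$ for $i\le p/4$ and $m_i=0$ otherwise. By Lemma \ref{pinch},
$$h^0(Y,\CG)\le\sum_{i=0}^{p-1}h^0\bigl(\widetilde X,\rho^*(pA-E_i)-m_iE\bigr).$$
Apply Lemma \ref{h0} with a very ample multiple of $P$, and let $p\to\infty$ along the subsequence. We obtain $a/(n+1)\le J(\delta)$, contrary to the choice of $\delta$. \qed

\section{The slope inequality and geography}

\subsection{Proof of Theorem \ref{main3}}
We may assume that $r\ge n$. The image of $X$ in $\PP^r$ has dimension at most $n$, so it misses the center of a general projection to $\PP^n$. This projection induces a morphism
$$\pi\colon X\to Y=\PP^n\times B .$$
It is finite on every fiber of $f$, and it is birational onto its image on a general fiber. So $\pi$ is finite and birational onto a divisor $Z$ that dominates $B$. Some vector field on $\PP^n$ is not tangent to $Z$. We are therefore in the setting of \S\ref{setting}, and $A=K_{X/B}+(n+1)H$ is nef.

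Take $L=A$, and put $V_j=f_*\CO_X(A-jH)$. In characteristic $p$ we have $F_*\CO_Y=F_*\CO_{\PP^n}\boxtimes F_*\CO_B$. By \eqref{split}, the projection formula and Riemann--Roch on $B$,
\begin{align*}
h^0(Y,\CG)&=\sum_{j=0}^nb_j\,h^0(B,F^*V_j)\\
&\ge\sum_{j=1}^nb_j\bigl(p\deg V_j+(1-g(B))\operatorname{rank}V_j\bigr).
\end{align*}
Together with \eqref{limit} and Proposition \ref{upper}, this shows that
$$\sum_{j=1}^ne_{n,j}\deg V_j\le I(A,P)$$
for every ample $\QQ$-divisor $P$.

Let $P=A+\delta M$, with $M$ ample and $\delta>0$ rational. Then $0\le A\cdot P^{n-1}\le P^n$, so
$$I(A,P)=\frac{(A\cdot P^{n-1})^n}{(n+1)(P^n)^{n-1}}\le\frac{P^n}{n+1}.$$
Let $\delta\to0$. Since $V_{n+1-j}=f_*\omega_{X/B}(jH)$, the symmetry in \eqref{euler} gives the first inequality in \eqref{eq:main3}.

For the second inequality we use the semipositivity theorem \cite[Chapter 2]{Viehweg}: for a fibration of a smooth variety over a curve, the direct image of the relative canonical sheaf twisted by a semiample line bundle is nef. Since $X$ has canonical singularities, we may apply it on a resolution. It shows that $f_*\omega_{X/B}(jH)$ is nef for $j\ge0$.

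A nonzero section of $jH$ embeds $f_*\omega_{X/B}$ in this bundle, and the quotient has nonnegative degree. Hence $\deg f_*\omega_{X/B}(jH)\ge\deg f_*\omega_{X/B}$. As $\sum_je_{n,j}=n!$, the second inequality follows. \qed

\subsection{Proof of Corollary \ref{geography}}
For (1), apply Theorem \ref{main2} with $L=K_X+(n+2)H$, and then \eqref{KT} with $P=K_X$. This gives
$$
(n+1)!\,p_g(X)\le L^n\le\frac{(L\cdot K_X^{n-1})^n}{(K_X^n)^{n-1}}=\bigl(1+(n+2)\varepsilon\bigr)^nK_X^n .
$$
Statement (2) follows in the same way from Theorem \ref{main3}, using \eqref{KT} with $P=K_{X/B}$. The examples in \S\ref{ex:hyp} and \S\ref{ex:family} show that $(n+1)!$ cannot be increased. \qed

\end{document}
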